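# Non-quasiconvex subgroups of hyperbolic groups with injectivity radius tending to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed every non-elementary torsion-free hyperbolic group $L$ as a non-quasiconvex subgroup of a hyperbolic group so that $L$ is the full stabilizer of its limit set and every nontrivial element lies in only finitely many conjugates of $L$. This strengthens a theorem of Kapovich. It also answers Mitra's injectivity radius question negatively for hyperbolic groups.

## 1. Introduction

Write $\Lambda K$ for the limit set of a subgroup $K$ of a hyperbolic group. Call $\Lambda K$ *exotic* if it is not the limit set of a quasiconvex subgroup.

### Previous results

Kapovich [K1] constructed a one-ended, finitely presented, non-quasiconvex subgroup of a hyperbolic group that equals the stabilizer of its limit set. Its limit set is therefore exotic, and it equals its virtual normalizer. This disproved Swarup's conjecture that virtual normalizers detect quasiconvexity. Kapovich later showed that every non-elementary torsion-free hyperbolic group has a non-quasiconvex embedding in a hyperbolic group [K2]. Matsuda–Oguni [MO] and Halder–Sardar [HS] extended this to groups with torsion.

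In [K1], conjugation still reveals the failure of quasiconvexity. The subgroup contains the fibre group of a fibred 3-manifold, and this fibre group lies in infinitely many of its conjugates. For a quasiconvex subgroup $H$ this is impossible, because $H$ has *finite height*: there is a uniform bound on the number of cosets of $H$ fixed by an element of infinite order [GMRS]. Two questions about the converse are recorded in [M1, §3]; see also [Be].

* **Swarup.** Is a finitely presented subgroup of finite height in a hyperbolic group quasiconvex?
* **Mitra.** Let $X$ be a finite 2-complex with fundamental group $G$, and let $X_H$ be the cover corresponding to a finitely presented subgroup $H$. Suppose the injectivity radius of $X_H$ at $x$ tends to infinity as $x\to\infty$. Is $H$ quasi-isometrically embedded in $G$?

Mitra singled out the case of hyperbolic $G$, where a positive answer would also settle Swarup's question. He gave a counterexample whose ambient group is only finitely generated [M1]. Das and Mj [DM] constructed an infinitely generated malnormal subgroup of a free group. Swarup's question has a positive answer in special cases, such as [M2]. I know of no earlier finitely generated non-quasiconvex subgroup of a hyperbolic group that satisfies Mitra's hypothesis.

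### New results

**Theorem A.** *Every non-elementary torsion-free hyperbolic group $L$ embeds in a torsion-free hyperbolic group $G^\ast$ so that the following hold.*

1. *$L$ is not quasiconvex in $G^\ast$.*
2. *Every nontrivial element of $G^\ast$ fixes only finitely many cosets of $L$. In particular, every infinite family of distinct conjugates of $L$ has trivial intersection.*
3. *If $J\le G^\ast$ preserves a subset of $\Lambda L$ with at least two points, then $[J:J\cap L]<\infty$. Moreover, $\operatorname{Stab}(\Lambda L)=L$.*
4. *If $K\le L$ is quasiconvex in $L$ but not in $G^\ast$, for instance if $K=L$, then $\Lambda K$ is exotic.*

For one-ended $L$, this gives an example with all the properties announced in [K1]. The example of [K1] itself fails (2), (4) and the first assertion of (3), because of its fibre group. The main new point is (2), which comes from the following construction.

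**Theorem B.** *There is a torsion-free group $G$ with a finite $C'(1/10)$ presentation, and a non-quasiconvex free subgroup $H\le G$ of rank 25, such that every nontrivial element of $G$ fixes only finitely many cosets of $H$.*

**Corollary C.** *Mitra's question has a negative answer for hyperbolic $G$. The subgroup can be any non-elementary torsion-free hyperbolic group.*

Indeed, an essential loop of bounded length in $X_L$ lies near a coset of $L$ fixed by one of finitely many nontrivial elements. By Theorem A(2), all such loops lie in a compact set.

The finiteness in (2) is not uniform, so we do **not** settle Swarup's height question. See the remark at the end of §6.

### Method

We build a sequence of finite Schreier graphs of a free group, each mapping to the preceding one by an expanding map. Their mapping telescope will be a convex core for $H$.

Only two rules are used. Repeating the first builds a large finite 2-group action in which some generators act trivially. The second converts it into an action in which no short word has a fixed point. Residual properties of small cancellation groups ensure that the first rule preserves this gain. Two counters schedule the rules using only local information, which keeps the presentation finite.

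The padding by long words follows Rips [Ri]. Section 3 combines the Magnus embedding with affine self-similar actions in the style of Brunner–Sidki [BS]. The counters are in the spirit of Minsky machines, and Lemma 6 is a version of Wise's "no missing shells" argument. The amalgam in §7 is the device used in [MO].

## 2. Quoted results

We use Bass–Serre theory and the basic geometry of hyperbolic spaces [BH]. In particular, a finitely generated subgroup of a hyperbolic group is quasiconvex if and only if it is undistorted. Also, a bi-infinite quasigeodesic with both endpoints in the limit set of a quasiconvex set $Y$ stays within distance $D$ of $Y$, where $D$ depends only on the constants involved. We need four further facts.

**(F1)** A finitely presented $C'(1/10)$ group is hyperbolic, and is torsion-free if no relator is a proper power. Every nonempty reduced word representing $1$ contains more than $7/10$ of a cyclic permutation of a relator or of its inverse. (Greendlinger's lemma; see [LS, Chapter V].)

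**(F2)** A finitely presented $C'(1/6)$ group has a finite-index normal subgroup that is residually a finite 2-group. Indeed, it acts geometrically on a CAT(0) cube complex [Wi], so it virtually embeds in a right-angled Artin group [Ag, HW]. Such groups are residually torsion-free nilpotent [DK], hence residually finite 2-groups.

**(F3)** A non-elementary torsion-free hyperbolic group $L$ has malnormal quasiconvex free subgroups of every finite rank ([K2] for rank two; see [HMS, Theorem 2.17] in general). If $H$ is such a subgroup, then $L$ is hyperbolic relative to $H$ [Bo, Theorem 7.11]. The nearest-point projections to $H$ of the cosets $lH\ne H$ have uniformly bounded diameter.

**(F4)** If $L$ is hyperbolic relative to a finitely generated subgroup $H$, and $H$ embeds in a finitely generated group $G$, then $L\ast_HG$ is hyperbolic relative to $G$ [Da, Theorem 0.1(2)]. If $G$ is hyperbolic, then so is $L\ast_HG$ [Os, Corollary 2.41].

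In §§3–5 all actions are on the right.

## 3. A self-similar group

Let $V=\mathbb F_2[s]^3$, with standard basis $\delta_1,\delta_2,\delta_3$, and let $V_m=V/s^mV$. Identify $V_1$ with the constant vectors. Let $\mathcal R$ be the unital ring of additive endomorphisms of $\mathbb F_2[s]$ generated by multiplication by $s$ and by $q:f\mapsto f^2$.

For $i\ne j$ and $\varphi\in\mathcal R$, define involutions of $V$ by
$$\sigma_i:v\mapsto v+\delta_i,\qquad \sigma_{ij}(\varphi):v\mapsto v+\varphi(v_j)\delta_i .$$
Let $U$ be the group generated by the 21-element set
$$\Sigma=\{\sigma_i,\ \sigma_{ij}(1),\ \sigma_{ij}(s),\ \sigma_{ij}(q)\}.$$
It acts on every $V_m$. For distinct $i,j,k$ we have
$$\sigma_{ij}(\varphi)\sigma_{ij}(\psi)=\sigma_{ij}(\varphi+\psi),\qquad[\sigma_{ik}(\varphi),\sigma_{kj}(\psi)]=\sigma_{ij}(\varphi\circ\psi).$$
Hence $U$ contains every $\sigma_{ij}(\varphi)$. We write $s^nq$ for the map $f\mapsto s^nf^2$.

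For $\sigma\in\Sigma$ and $\tau\in V_1$, there is an element $\sigma|_\tau\in U$ such that
$$(\tau+sv)\sigma=\tau\sigma+s\,(v\,\sigma|_\tau)\qquad(v\in V),\tag{1}$$
where $\tau\sigma$ is computed in $V_1$. For the four kinds of generator, $\sigma|_\tau$ is respectively $1$, $\sigma_{ij}(1)$, $\sigma_{ij}(s)\sigma_i^{\tau_j}$ and $\sigma_{ij}(sq)$.

**Lemma 1.** *Let $A$ be a finitely generated free group. There is a homomorphism $\theta:A\to U$ with the following property. If $N\trianglelefteq A$ has index a power of 2, then for all sufficiently large $m$, every $u\in A$ for which $\theta(u)$ fixes a point of $V_m$ lies in $N$.*

*Proof.* Let $W=\langle w_1,w_2,w_3\mid w_1^2,w_2^2,w_3^2\rangle$, and put $\nu_i=1+w_i\in\mathbb F_2[W]$, so that $\nu_i^2=0$. The augmentation ideal $I$ has a basis consisting of the nonempty monomials in the $\nu_i$ with consecutive indices distinct. The monomials of length at least $n$ span $I^n$.

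Define a linear map $\kappa:I\to V$ recursively, reading indices modulo 3. Put $\kappa(\nu_i)=\delta_i$. If a monomial $\mu$ ends in $\nu_j$ and $\kappa(\mu)=s^k\delta_j$, put
$$\kappa(\mu\nu_i)=\begin{cases}s^{2k+1}\delta_i&\text{if }j=i+1,\\ s^{2k+2}\delta_i&\text{if }j=i+2.\end{cases}$$
By induction, the monomials of length $n$ ending in $\nu_i$ correspond bijectively to the vectors $s^k\delta_i$ with $2^{n-1}-1\le k\le2^n-2$. Thus $\kappa$ is an isomorphism, and $\kappa(I^{n+1})=s^{2^n-1}V$.

The group $W$ acts on $1+I$ by right multiplication, and $(1+\xi)w_i=1+\xi+\nu_i+\xi\nu_i$. In the coordinate $v=\kappa(\xi)$, the element $w_i$ therefore acts by
$$v\mapsto v+(1+sv_{i+1}^2+s^2v_{i+2}^2)\delta_i.$$
This map lies in $U$, so we obtain a homomorphism $\theta:W\to U$. If $\theta(w)$ fixes a point of $V_m$ with $m\ge2^n-1$, then $(1+\xi)(w-1)\in I^{n+1}$ for some $\xi\in I$. Since $1+\xi$ is a unit modulo $I^{n+1}$, it follows that
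$$w-1\in I^{n+1}.\tag{2}$$

The even-length words form a free subgroup of $W$ of rank two and index two. Repeatedly passing to the subgroup generated by squares gives free normal subgroups of $W$ of 2-power index and unbounded rank. Embed $A$ as a free factor of one of them, $W_0$, and restrict $\theta$ to $A$.

Given $N$, take its preimage under a retraction $W_0\to A$, and let $N_1$ be the intersection of the $W$-conjugates of that preimage. Then $W/N_1$ is a finite 2-group and $N_1\cap A\le N$. The augmentation ideal of $\mathbb F_2[W/N_1]$ is nilpotent. So for large $n$, condition (2) forces $w\in N_1$. ∎

## 4. Rules and padding

Regard $\Sigma$ as a set of letters. Let $E$ be the free group on $\Sigma\sqcup\{a,b\}$, and let $F$ be the free group on
$$S=\Sigma\sqcup\{a,b,x,y\}.$$
Thus $F$ has rank 25. Let $\pi:F\to E$ kill $x$ and $y$. Let $\omega:F\to U$ kill $a,b,x,y$ and send each letter of $\Sigma$ to the element it names. The group $F$ acts on each $V_m$ through $\omega$.

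A *rule* consists of a finite $F$-set $T$ and a function $\gamma:T\times S\to E$. We *pad* a rule as follows.

Choose $\rho\ge1$ with $|\gamma(t,e)|\le\rho$ for all $t,e$. Let $B$ be the ball of radius $\rho$ about $1$ in $E$, and let $z$ be the reduced form of $\prod_{p\in B}pyp^{-1}$, taken in any order. No letter $y$ cancels, and balls in a tree are convex. Hence:

* $z$ does not involve $x$, and $\pi(z)=1$;
* every prefix of $z$ has its $\pi$-image in $B$;
* every $p\in B$ is the $\pi$-image of a prefix of $z$ that is followed by the letter $y$.

For each $(t,e)$ choose an integer $k=k(t,e)\ge\rho+103$ so that the intervals $[k+1,k+100]$ are pairwise disjoint. Define the reduced word
$$\beta(t,e)=zx^{k+1}\,zx^{k+2}\cdots zx^{k+100}\,\gamma(t,e).$$
Then $\pi(\beta(t,e))=\gamma(t,e)$. Introduce a new letter $[t]$ for each $t\in T$, and define the cyclically reduced word
$$r(t,e)=[t]\;\beta(t,e)\;[te]^{-1}e^{-1}.$$
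The 99 subwords $zx^{k+i}z$, for $1\le i\le99$, are its *keys*.

We shall pad two rules, one after the other. Each has its own $\rho$, $B$, $z$ and letters $[t]$. The intervals for the second are chosen disjoint from those for the first.

**Lemma 2.** *Each key occurs in exactly one position among all the cyclic words $r(t,e)^{\pm1}$ of the two rules. Every subword of the cyclic word $r(t,e)$ of length at least $|r(t,e)|/10$ contains a key. Consequently these words satisfy $C'(1/10)$ and are not proper powers.*

*Proof.* The maximal positive power $x^{k+i}$ in a key determines both the word and the position. This proves the first assertion.

Put $d=|z|+2k$. The starting points of cyclically consecutive displayed copies of $z$ are at most $d$ apart, and $|r(t,e)|>50d$. A subword of length greater than $5d$ contains three consecutive copies of $z$. At most one of the two gaps between them passes through $[t]$, so the subword contains a key. ∎

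Extend $\beta$ to $T\times F$ by the cocycle identity $\beta(t,uu')=\beta(t,u)\beta(tu,u')$.

**Lemma 3.** *For all $t\in T$ and $u\in F$ we have $|\beta(t,u)|\ge2|u|$.*

*Proof.* The reduced word $u$ traces a path without backtracking from $t$ in the Schreier graph of $T$. The element $\beta(t,u)$ is the product of the words $\beta(t',e)^{\pm1}$ along this path.

If the cancellation between two consecutive factors included a key or its inverse, Lemma 2 would force the path to backtrack. So each factor loses fewer than $|r(t',e)|/10$ letters at either end. Its length is $|r(t',e)|-3$, so at least two of its letters survive. ∎

For an $F$-set $X$, let $T\star X$ denote the set $T\times X$ with the action
$$(t,v)u=(tu,\ v\,\beta(t,u)).$$

## 5. Schreier graphs with girth tending to infinity

Elements $n\in\mathbb Z/2$ are represented by $0$ and $1$.

**The building rule.** Let $T_1=V_1\times\mathbb Z/2$. The group $F$ acts on $V_1$ through $\omega$. On the second factor, $b$ adds 1 and all other letters act trivially. For $t=(\tau,n)$ put
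$$\gamma_1(t,a)=a^2,\qquad\gamma_1(t,b)=b^n,\qquad\gamma_1(t,x)=\gamma_1(t,y)=1.$$
For $\sigma\in\Sigma$, let $\gamma_1(t,\sigma)$ be a word in $\Sigma$ representing $\sigma|_\tau$. Pad this rule to obtain $\beta_1$.

**An auxiliary group.** Let
$$M=\langle\, S,\ [t]\ (t\in T_1)\mid r(t,e)\ (t\in T_1,\ e\in S)\,\rangle.$$
Its presentation complex is obtained from the rose on $S$ by attaching both ends of the product of an interval with the Schreier graph of $T_1$, which is connected. One end is attached by the covering map. The other is attached by $\beta_1$, which is $\pi_1$-injective by Lemma 3. So $M$ is an HNN extension of $F$, and $F\le M$.

In $M$ we have $[t]\beta_1(t,u)=u[tu]$ for all $u\in F$. In particular,
$$tu=t\quad\Longrightarrow\quad\beta_1(t,u)=[t]^{-1}u[t].\tag{3}$$
By Lemma 2 and (F2), $M$ has a finite-index normal subgroup $M'$ that is residually a finite 2-group. Put $A=F\cap M'$, and take $\theta:A\to U$ from Lemma 1.

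**The resetting rule.** Let $T_2=(F/A)\times\mathbb Z/2$. The group $F$ acts on $F/A$ by multiplication. On the second factor, $a$ adds 1 and all other letters act trivially.

Choose a representative $\bar f\in F$ of each $f\in F/A$. For $e\in S$, choose a word $\eta(f,e)$ in $\Sigma$ representing $\theta(\bar f\,e\,\overline{fe}^{\,-1})$. Put
$$\gamma_2((f,n),a)=\eta(f,a)\,b^n,\qquad\gamma_2((f,n),e)=\eta(f,e)\quad(e\ne a).$$
Pad this rule to obtain $\beta_2$. The cocycle identity gives
$$\omega\bigl(\beta_2((f,n),u)\bigr)=\theta(\bar fu\bar f^{-1})\qquad(u\in A).\tag{4}$$

**The schedule.** For $i,j\ge0$ let
$$C(i,j)=\mathbb Z/2^i\times\mathbb Z/2^j\times V_j.$$
Make this an $F$-set: $a$ adds 1 to the first coordinate, $b$ adds 1 to the second, $\Sigma$ acts on the third, and $x,y$ act trivially. The action factors through $\pi$.

We define finite $F$-sets $X_0,X_1,\dots$. Each has a *type* $(i,j)$ and an equivariant map $c=(c_1,c_2,c_3)$ to $C(i,j)$. Let $X_0=\{o\}$, of type $(0,0)$. Suppose $X_\ell$ has type $(i,j)$.

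* If $i\ge1$, let $X_{\ell+1}=T_1\star X_\ell$. Give it type $(i-1,j+1)$ and the map
$$c((\tau,n),v)=\bigl(\lfloor c_1(v)/2\rfloor,\ \ 2c_2(v)+n,\ \ \tau+s\,c_3(v)\bigr).\tag{5}$$
* If $i=0$, let $X_{\ell+1}=T_2\star X_\ell$. Give it type $(j+1,0)$ and the map
$$c((f,n),v)=\bigl(2c_2(v)+n,\ 0,\ 0\bigr).\tag{6}$$

Equivariance is checked on letters, using $c(v\beta(t,e))=c(v)\gamma(t,e)$. In (5), the letter $a$ adds 2 to $c_1(v)$, the letter $b$ performs binary addition with carry, and the letters of $\Sigma$ are handled by (1). In (6), the letter $a$ performs binary addition with carry, and no other letter changes $n$ or $c_2(v)$.

The sequence of types is
$$(0,0);\quad(1,0),(0,1);\quad(2,0),(1,1),(0,2);\quad(3,0),\dots$$

**Proposition 4.** *Each nontrivial $u\in F$ has a fixed point in only finitely many of the sets $X_\ell$.*

*Proof.* There is a normal subgroup $N$ of $M$, contained in $M'$, such that $M'/N$ is a finite 2-group and $u\notin N$. If $u\notin M'$, take $N=M'$. Otherwise take a normal subgroup of $M'$ of 2-power index that misses $u$, and intersect its finitely many $M$-conjugates.

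Call an $F$-set *good* if all its point stabilizers lie in $N$. It suffices to show that $X_\ell$ is good for all large $\ell$.

Suppose $X_\ell$ has type $(0,j)$, and $w\in F$ fixes a point $((f,n),v)$ of $X_{\ell+1}$. Then $w\in A$, and $\beta_2((f,n),w)$ fixes $v$. By (4), $\theta(\bar fw\bar f^{-1})$ fixes $c_3(v)\in V_j$. If $j$ is large enough, Lemma 1 applied to $N\cap A$ gives $\bar fw\bar f^{-1}\in N$, and so $w\in N$. Thus the set of type $(j+1,0)$ is good for all large $j$.

Next, if $X$ is good then so is $T_1\star X$. Indeed, if $w$ fixes $(t,v)$, then $tw=t$ and $\beta_1(t,w)\in N$, so $w\in N$ by (3).

Hence every set of type $(i,j)$ with $i+j$ sufficiently large is good. ∎

## 6. Proof of Theorem B

### The complex $Z$ and the group $G$

Give each $v\in X_\ell$ the *colour* $\varepsilon(v)=(\varepsilon_1(v),\varepsilon_2(v))\in\{0,1\}^2$, where $\varepsilon_k(v)=1$ if and only if $c_k(v)=0$. Colours have two properties.

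**(C1)** The colours of $v$ and $va$ determine which rule is applied to $X_\ell$. Indeed, $i=0$ if and only if $\varepsilon_1(v)=\varepsilon_1(va)=1$.

**(C2)** The colour of $(t,v)\in X_{\ell+1}$ is determined by $t$, $\varepsilon(v)$ and $\varepsilon(va^{-1})$, independently of $\ell$. This follows from (5) and (6). The coordinate $\lfloor c_1(v)/2\rfloor$ vanishes exactly when $c_1(v)=0$ or $c_1(va^{-1})=0$. The coordinate $2c_2(v)+n$ vanishes exactly when $n=0$ and $c_2(v)=0$.

Define a labelled 2-complex $Z$ with vertex set $\bigsqcup_\ell X_\ell$. We call $X_\ell$ *level* $\ell$. The edges and 2-cells are as follows.

* For each vertex $v$ and each $e\in S$, there is a *horizontal* edge from $v$ to $ve$, labelled $(e,\varepsilon(v))$.
* For each $(t,v)\in X_{\ell+1}$, there is a *vertical* edge from $(t,v)$ to $v$, labelled $[t]$.
* For each $(t,v)\in X_{\ell+1}$ and each $e\in S$, there is a 2-cell $D(t,v,e)$. It is attached along the closed path from $(t,v)$ that reads $r(t,e)$ when colours are ignored.

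The graph $Z^{(1)}$ is *folded*: a path is determined by its initial vertex and its label.

Let $G$ be the group with generating set
$$(S\times\{0,1\}^2)\sqcup\{[t]:t\in T_1\sqcup T_2\}$$
whose relators are the boundary labels of the 2-cells of $Z$. This presentation is finite, because every relator is a colouring of one of the finitely many words $r(t,e)$.

**Lemma 5.** *The presentation of $G$ satisfies $C'(1/10)$, and no relator is a proper power. Suppose a path in $Z$ reads a subword of a cyclic relator $r^{\pm1}$ of length at least $|r|/10$. Then the path occupies the corresponding position on the boundary of a 2-cell labelled $r$.*

*Proof.* Define the *window* of the cell $D(t,v,e)$ to be the function $p\mapsto\varepsilon(vp)$ on the ball $B$ of its rule.

The colour $\varepsilon(vw)$ depends only on $v$ and $\pi(w)$, and every prefix of $\beta(t,e)$ projects into $B$. Together with (C2), this shows that $(t,e)$ and the window determine the label of the cell.

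Conversely, each coloured key of the cell determines its window. The prefix of $\beta(t,e)$ preceding the key has trivial $\pi$-image. So for each $p\in B$, a specified letter $y$ in the first copy of $z$ in the key has colour $\varepsilon(vp)$.

Suppose two cyclic permutations of relators or their inverses share a prefix of at least one tenth the length of one of them. By Lemma 2, this prefix contains a coloured key or its inverse. The key determines $(t,e)$, the position, the orientation and the window. So the two words are equal, which proves $C'(1/10)$. No relator is a proper power, since no $r(t,e)$ is.

For the last assertion, let $r$ be the label of $D(t,v,e)$. After reversing the path if necessary, some subpath reads a coloured key of $r$. This subpath is horizontal, so it lies in a single level. Let $w$ be the prefix of $\beta(t,e)$ preceding the key, and write the initial vertex of the subpath as $v'w$.

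Reading the letters $y$ as above gives $\varepsilon(v'p)=\varepsilon(vp)$ for all $p\in B$. By (C1), the same rule is applied at the levels of $v$ and $v'$. Hence the cell $D(t,v',e)$ exists. It has the same window as $D(t,v,e)$, so its label is $r$. Since $Z^{(1)}$ is folded, the whole path follows its boundary. ∎

By (F1), $G$ is hyperbolic and torsion-free.

### Convexity

**Lemma 6.** *Let $\alpha$ be an edge path in $Z$, and let $w'$ be a geodesic word that is equal in $G$ to the label of $\alpha$. Then $w'$ labels a path in $Z$ homotopic to $\alpha$ relative to its endpoints.*

*Proof.* We use induction on $|w'|$. We may assume that $\alpha$ is shortest in its homotopy class. Its label $w$ is then reduced, since $Z^{(1)}$ is folded. By Lemma 5, $w$ does not contain more than half of a relator, since otherwise we could shorten $\alpha$ across a 2-cell. If $w'$ is empty, (F1) shows that $w$ is empty.

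Otherwise let $f$ be the last letter of $w'$. We claim that $f^{-1}$ can be read from the terminal vertex of $\alpha$. This is clear if $w$ ends in $f$.

If $w$ does not end in $f$, then $ww'^{-1}$ is a nonempty reduced word representing $1$. By (F1) it contains more than $7/10$ of a cyclic relator $r^{\pm1}$. Neither $w$ nor $w'^{-1}$ contains more than half of a relator. So this subword consists of a suffix of $w$ of length greater than $|r|/5$, followed by a nonempty prefix of $w'^{-1}$. By Lemma 5, the corresponding terminal segment of $\alpha$ runs along a 2-cell labelled $r$. The next edge of that cell reads $f^{-1}$, which proves the claim.

Extend $\alpha$ by this edge, and apply the induction hypothesis to $w'$ with its last letter deleted. Appending the edge labelled $f$ gives the required path. ∎

By Lemma 6 and foldedness, two paths from $o$ whose labels are equal in $G$ have the same endpoint and are homotopic. Thus the labelling embeds $\pi_1(Z,o)$ as a subgroup $H\le G$. It also identifies the 1-skeleton of the universal cover of $Z$ with an $H$-invariant subgraph $Y$ of the Cayley graph of $G$, containing $1$. Again by Lemma 6,
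$$Y\text{ is convex},\qquad H\backslash Y=Z^{(1)}.\tag{7}$$

Let $Z_\ell$ be the finite subcomplex spanned by the levels $0,\dots,\ell$. In $Z_{\ell+1}$, each horizontal edge of level $\ell+1$ is a free face of its 2-cell. Collapsing these cells, and then the top vertical edges, gives a deformation retraction
$$Z_{\ell+1}\to Z_\ell.\tag{8}$$
It sends the horizontal path reading $u$ from $(t,v)$ to a path representing $\beta(t,u)$ from $v$. Consequently $H\cong\pi_1(Z_0)=F$ is free of rank 25.

### $H$ is distorted

Fix $\ell\ge1$ and $v\in X_\ell$, and choose $n\ge\ell$ with $vx^n=v$. Consider the loop that goes vertically from $o$ to $v$, reads $x^n$, and returns vertically. It represents an element of $H$ of $G$-length at most $3n$. By (8) and Lemma 3, this element has length at least $2^\ell n$ in $H\cong F$. Since $\ell$ is arbitrary, $H$ is distorted, and so it is not quasiconvex.

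### Fixed cosets

We first show that, for each $n$, only finitely many vertices of $Z$ lie on essential loops of length at most $n$.

Let $C$ be the maximum length of the words $\beta(t,e)$. An essential loop of length at most $n$ through level $\ell\ge n$ stays between levels $\ell-n$ and $\ell+n$. Applying (8) at most $2n$ times gives an essential horizontal loop of length at most $nC^{2n}$ in level $\ell-n$. So a nontrivial element of $F$ of length at most $nC^{2n}$ fixes a point of $X_{\ell-n}$. There are finitely many such elements, so Proposition 4 bounds $\ell$. Each level is finite, and the assertion follows.

Now fix $g\in G\setminus\{1\}$, and suppose that $Hfg=Hf$. The sequence $(fg^m)_{m\in\mathbb Z}$ is a quasigeodesic whose constants depend only on $g$. Its endpoints are the fixed points of $fgf^{-1}\in H$, so they lie in the limit set of $Y$. By (7), we can write $f=f_0k$ with $f_0\in Y$ and $|k|\le D$, where $D$ depends only on $g$.

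The vertices $f_0$ and $(fgf^{-1})f_0=f_0kgk^{-1}$ are distinct and lie in the same $H$-orbit in $Y$. By (7), a geodesic between them projects to an essential loop in $Z$, based at $Hf_0$, of length at most $2D+|g|$. Hence there are finitely many possibilities for $Hf_0$, and so finitely many for $Hf=Hf_0k$. This proves Theorem B. ∎

**Remark.** The subgroup $H$ has infinite height. The colour is constant along each $\langle x\rangle$-orbit, and some colour $\varepsilon$ occurs in infinitely many levels. So suitable powers of the generator $(x,\varepsilon)$ fix arbitrarily large finite sets of cosets.

## 7. Proof of Theorem A

Take $H\le G$ and $Y$ from §6. By (F3), we may identify $H$ with a proper malnormal quasiconvex subgroup of $L$, for example a free factor of such a subgroup of rank 26. Put
$$G^\ast=L\ast_HG.$$
This group is torsion-free, and it is hyperbolic by (F3) and (F4). Generate it by the generators of $G$ together with a finite generating set of $L$. Let $\mathcal T$ be its Bass–Serre tree.

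**Proof of (1).** The subgroup $H$ is undistorted in $L$. If $L$ were undistorted in $G^\ast$, then $H$ would be undistorted in $G^\ast$, and hence in $G$. This contradicts Theorem B.

**Proof of (2).** Let $g\ne1$, and consider its fixed subtree in $\mathcal T$. At a fixed vertex of type $L$, the element $g$ fixes at most one edge, by malnormality. At a fixed vertex of type $G$, it fixes finitely many edges, by Theorem B. So the fixed subtree is empty, a point or a finite star. The vertices of type $L$ are the cosets of $L$, so (2) follows.

For (3) we need a quasiconvex set containing $L$.

**Lemma 7.** *Regard $Y$ as a set of vertices. Then $LY$ is quasiconvex in $G^\ast$.*

*Proof.* We construct a Lipschitz retraction $R:G^\ast\to LY$. This suffices. The images of geodesics under $R$ show that $LY$ is coarsely connected and undistorted, and stability of quasigeodesics then gives quasiconvexity.

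Choose $H$-equivariant nearest-point projections $P:G\to Y$ and $Q:L\to H$. Both are Lipschitz on vertices, because their targets are quasiconvex.

Each element of $G^\ast$ has a normal form $l_0g_1l_1g_2\cdots$, with $l_0\in L$ and with $g_i\in G\setminus H$ and $l_i\in L\setminus H$ for $i\ge1$. Fix one normal form for each element, and put
$$R(l_0)=l_0,\qquad R(l_0g_1)=l_0P(g_1),\qquad R(l_0g_1l_1\cdots)=l_0P\bigl(g_1Q(l_1)\bigr).$$
By equivariance, the value is independent of the normal form when there are at most three factors. When there are more, changing the normal form only replaces $Q(l_1)$ by $Q(l_1h)$ for some $h\in H$. By (F3), this changes the value by a uniformly bounded amount. The map $R$ is the identity on $LY$.

Two adjacent elements of $G^\ast$ lie in a common left coset of $L$ or of $G$. There are four cases.

* On $L$, the map $R$ is the identity.
* On a coset $l_0G$, it is $l_0g\mapsto l_0P(g)$.
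* On a coset $l_0g_1L$, it is $l_0g_1l\mapsto l_0P(g_1Q(l))$.
* On any other coset, all elements have normal forms beginning $l_0g_1l$, where $l_0$ and $g_1$ are fixed and $l$ lies in a fixed coset $l_1H\ne H$. By (F3), the image under $R$ has uniformly bounded diameter.

In each case, adjacent elements have images a uniformly bounded distance apart. ∎

**Proof of (3).** Define $\chi:G\to\mathbb Z$ by sending every $[t]$ to $-1$ and every horizontal generator to $0$. This respects the relators. On $Y$, the value of $\chi$ is the level of the corresponding vertex of $Z$. Since $\chi(H)=0$, we can extend $\chi$ to $G^\ast$ by setting $\chi(L)=0$.

Then $\chi$ is 1-Lipschitz and is nonnegative on $LY$. Since the levels of $Z$ are finite, each set $LY\cap\{\chi\le D\}$ is a finite union of right cosets of $L$.

Suppose $J$ preserves a subset of $\Lambda L$ with at least two points. Choose a geodesic line joining two of them. All its $J$-translates have endpoints in $\Lambda L$, so by Lemma 7 they lie in a fixed neighbourhood of $LY$. Hence $J$ lies within some distance $D$ of $LY$.

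The subgroup $\chi(J)\le\mathbb Z$ is therefore bounded below, so it is trivial. It follows that $J$ lies within distance $D$ of $LY\cap\{\chi\le D\}$. So $J$ meets only finitely many right cosets of $L$, and $[J:J\cap L]<\infty$.

In particular, $L$ has finite index in $\operatorname{Stab}(\Lambda L)$. This stabilizer thus has a finite orbit in $\mathcal T$, and so it fixes a vertex. Since $H\ne L$, the only vertex fixed by $L$ is the one with stabilizer $L$. Therefore $\operatorname{Stab}(\Lambda L)=L$.

**Proof of (4).** The subgroup $K$ is infinite, since it is not quasiconvex in $G^\ast$. Suppose that $\Lambda K$ is the limit set of a quasiconvex subgroup. An infinite quasiconvex subgroup has finite index in the stabilizer of its limit set [KS, Lemma 3.9]. So $J=\operatorname{Stab}(\Lambda K)$ is quasiconvex.

By (3), $J\cap L$ has finite index in $J$, so it is finitely generated and undistorted in $G^\ast$. Now $K\le J\cap L\le L$, and $K$ is undistorted in $L$. Hence $K$ is undistorted in $J\cap L$, and so in $G^\ast$. This contradicts the hypothesis on $K$. ∎
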